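\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\title[Localization of Bogoliubov excitations]{Localization of Bogoliubov excitations in strongly disordered Bose condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Anderson localization for the Bogoliubov excitations of a lattice Bose gas of positive density in a strong random potential, in every dimension $d\ge2$. The condensate is the exact solution of the Gross--Pitaevskii equation, and the interaction energy is comparable to the disorder. For small hopping $\eps$ we obtain pure point spectrum and dynamical localization at all frequencies above a constant times $\eps^{r/2}$, where $r$ is the range at which the occupied sites begin to percolate. Away from the critical densities this exponent is optimal, in the sense that the localization length does not stay bounded at lower frequencies.
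\end{abstract}

\maketitle

\section{Introduction}

In Bogoliubov theory a Bose gas is described by a condensate and by a quadratic Hamiltonian, whose normal modes are the elementary excitations. In a random potential many of these modes are expected to be Anderson localized. This paper proves the expectation at strong disorder in dimensions $d\ge2$, and finds the frequency scale below which the localization length diverges.

\subsection{Disordered condensate}
We work on $\Z^d$ with $d\ge2$. We write $|x|$ for the maximum norm, $|x|_1$ for the $\ell^1$ norm, and $x\sim y$ if $|x-y|_1=1$. Let $\Lambda_L(x)=\{y:|y-x|\le L\}$ and $\Lambda_L=\Lambda_L(0)$. The set $X^+$ consists of $X$ and its nearest neighbors, and $(Af)_x=\sum_{y\sim x}f_y$.

The disordered Bose--Hubbard Hamiltonian with hopping $0<\eps\le1$ and repulsion $g>0$ is
$$
-\eps\sum_x\sum_{y\sim x}\hat\psi_x^*\hat\psi_y-\sum_xv_x\hat\psi_x^*\hat\psi_x+\frac g2\sum_x\hat\psi_x^*\hat\psi_x^*\hat\psi_x\hat\psi_x .
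$$
Here $v_x=\mu-V_x$ is the chemical potential minus the random potential. Throughout the paper we assume that the $v_x$ are independent, with a common density $\rho$ which is supported in $[-1,1]$ and has bounded variation on $\R$, and that
$$
p:=\bP(v_0>0)>0 .
$$
The standard example is $V_x$ uniform on $[0,1]$ and $0<\mu<1$, for which $p=\mu$.

The condensate wave function is $g^{-1/2}\phi$, where $\phi$ solves the Gross--Pitaevskii equation
\begin{equation}\label{eq:GP}
-\eps A\phi-v\phi+\phi^3=0 .
\end{equation}
Almost surely \eqref{eq:GP} has exactly one bounded positive solution on $\Z^d$ (Lemma \ref{lem:GP}), and $\phi$ will denote this solution. It is a stationary random field which depends nonlinearly on all the variables $v_y$.

\subsection{Bogoliubov--de Gennes operator}
Substituting $\hat\psi=g^{-1/2}\phi+(\hat q+i\hat p)/\sqrt2$ and keeping the quadratic terms gives the Bogoliubov Hamiltonian $\frac12\langle\hat q,H_+\hat q\rangle+\frac12\langle\hat p,H_-\hat p\rangle$, where
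$$
H_-=-\eps A-v+\phi^2,\qquad H_+=H_-+2\phi^2 .
$$
These operators are bounded on $\ell^2(\Z^d)$. They are nonnegative, since by \eqref{eq:GP}
\begin{equation}\label{eq:gsr}
\langle f,H_-f\rangle=\sum_{\text{edges }xy}J_{xy}\Big|\frac{f_x}{\phi_x}-\frac{f_y}{\phi_y}\Big|^2,\qquad J_{xy}:=\eps\phi_x\phi_y .
\end{equation}
A mode of frequency $\omega$ is a solution $\xi=(a,b):\Z^d\to\C^2$ of the Bogoliubov--de Gennes equation
\begin{equation}\label{eq:BdG}
(\cA-\omega S)\xi=0,\qquad
\cA=\begin{pmatrix}H_+&0\\0&H_-\end{pmatrix},\qquad
S=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
We call $\xi$ a \emph{solution on $X$} if \eqref{eq:BdG} holds at the sites of $X$. The map $(a,b)\mapsto(a,-b)$ reverses the sign of $\omega$. At $\omega=0$ there is always the extended Goldstone mode $(0,\phi)$.

The generator of the dynamics is $\cD=S\cA$, which is not self-adjoint. Following the diagonalization method of Simon, Chaturvedi and Srinivasan \cite{SCS} and, in infinite dimensions, of Nam, Napi\'orkowski and Solovej \cite{NNS}, we use the self-adjoint operator
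$$
B:=\cA^{1/2}S\cA^{1/2}.
$$
Its positive spectrum is the quasiparticle spectrum. If $B\psi=\omega\psi$, then $S\cA^{1/2}\psi$ solves \eqref{eq:BdG}. For a Borel function $f$ such that $\tilde f(\omega)=f(\omega)/\omega$ is locally bounded we put
\begin{equation}\label{eq:calculus}
f(\cD):=S\cA^{1/2}\tilde f(B)\cA^{1/2}.
\end{equation}
This is the usual definition when $f$ is a polynomial. For $f(\omega)=e^{-it\omega}1_I(\omega)$ it is the time evolution of the modes with frequencies in $I$.

For a finite nonempty set $U$, let $H_{\pm,U}$ and $\cA_U$ be the compressions to $U$. They are strictly positive by \eqref{eq:gsr}. The eigenvalues of $B_U=\cA_U^{1/2}S\cA_U^{1/2}$ are $\pm\omega_j^U$, where $0<\omega_1^U\le\dots\le\omega_{|U|}^U$ are the square roots of the eigenvalues of $H_{+,U}^{1/2}H_{-,U}H_{+,U}^{1/2}$. We write $\Sigma_U=\{\omega_j^U\}_j$.

\subsection{Localization regime}
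For the linear Anderson model, localization at strong disorder goes back to Fr\"ohlich and Spencer \cite{FS}; see also \cite{DK,AM}. The corresponding question for \eqref{eq:BdG} has been studied mainly by physicists. Gurarie and Chalker \cite{GC} stressed the special role of Goldstone modes. Localization lengths in one dimension were computed by Bilas and Pavloff \cite{BP}, Lugan et al.\ \cite{Lug} and Kati et al.\ \cite{Kati}. In higher dimensions, mobility edges were predicted by Lellouch, Lim and Sanchez-Palencia \cite{LLS} for the continuum model, and found numerically by Gei\ss ler and Pupillo \cite{GP} for quasiparticles of the Bose--Hubbard model.

On the rigorous side, Wegner estimates and localization are known for various block operators and non-monotone models whose entries are local functions of independent variables \cite{KMM,GM,ESS}. The closest results for self-consistent operators concern fermions in Hartree--Fock theory. Ducatez \cite{Duc} assumed a gap at the Fermi level and an interaction which is small compared with it. Matos and Schenker \cite{MS} assumed positive temperature and weak interaction. In both works the self-consistent field is a perturbation of the random potential.

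In \eqref{eq:BdG} there is no gap, and the self-consistent field is not a perturbation. On the sites with $v_x>0$, the term $\phi_x^2$ in $H_-$ cancels the random potential completely as $\eps\to0$. We know of no earlier proof of localization for \eqref{eq:BdG} in dimension $d\ge2$, in any range of parameters.

We call the sites with $v_x>0$ \emph{lakes}. The following heuristic discussion, which is not used in the proofs, shows which frequencies to expect.

\begin{example}[Josephson oscillations]
For $\eps=0$ the ground state is $\phi_x^2=\max(v_x,0)$. A site which is not a lake then has frequency $|v_x|$, while every lake has frequency zero. Hopping lifts this degeneracy. On a graph with two sites, hopping $t$ and $v_1=v_2=v>0$, the nonzero frequency is
$$
\omega=2\sqrt{t(v+2t)}\sim\sqrt t .
$$
Two lakes of $\Z^d$ at distance $j$ are coupled by an effective hopping $t\sim\eps^j$, so the relevant frequency scales are $1,\eps^{1/2},\eps,\eps^{3/2},\dots$. A mode with $\omega\gg\eps^{r/2}$ should pass only between lakes at distance less than $r$. If such steps do not percolate, it should be trapped. This is the critical path picture of Ambegaokar, Halperin and Langer \cite{AHL}.
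\end{example}

Theorems \ref{thm:length} and \ref{thm:loc} below show that this picture gives the correct threshold.

\section{Main results}

An \emph{$r$-chain} is a sequence of lakes in which consecutive terms have $\ell^1$ distance at most $r$. For an integer $r\ge1$, let $p_c(r)$ be the critical value of $p$ for the existence of an unbounded $r$-chain. We put $p_c(0)=\infty$.

For $\omega>0$ we measure solutions with the weight
$$
W_x=1+\frac{\phi_x}{\omega},\qquad\|\xi\|_X=\max_{x\in X}\frac{|\xi_x|}{W_x}.
$$
Let $Q_L(x,\omega)\in[0,1]$ be the smallest number such that
$$
\|\xi\|_{\{x\}}\le Q_L(x,\omega)\,\|\xi\|_{\Lambda_L(x)}\quad\text{for all solutions $\xi$ on $\Lambda_{L-1}(x)$}.
$$
The law of $Q_L(x,\omega)$ does not depend on $x$. The first theorem concerns a fixed frequency.

\begin{theorem}[Localization length]\label{thm:length}
Let $r\ge1$ be an integer.

\smallskip\noindent{\rm(i) (Decay).} Assume $p<p_c(r-1)$. For all $m>0$ and $0<\zeta<1$ there are $K,L_0<\infty$ and $\eps_0>0$ such that
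\begin{equation}\label{eq:decay}
\bP\big(Q_L(0,\omega)>e^{-mL}\big)\le e^{-L^\zeta}
\end{equation}
whenever $\eps\le\eps_0$, $\omega\ge K\eps^{r/2}$ and $L\ge L_0$.

\smallskip\noindent{\rm(ii) (Optimality).} Assume $p>p_c(r)$, and let $\vartheta>0$ be the probability that the origin lies on an unbounded $r$-chain. Then for every $L\ge1$,
$$
\liminf_{\kappa\to0}\,\liminf_{\eps\to0}\,\bP\big(Q_L(0,\kappa\eps^{r/2})\ge\tfrac12\big)\ge\vartheta .
$$
\end{theorem}

The second theorem concerns the operator on the whole lattice.

\begin{theorem}[Localization of Bogoliubov excitations]\label{thm:loc}
Let $r\ge1$ and $p<p_c(r-1)$. For all $m>0$ and $0<\zeta<1$ there are $K<\infty$ and $\eps_0>0$ such that the following holds for $\eps\le\eps_0$ and $I=\{\omega\in\R:|\omega|\ge K\eps^{r/2}\}$.

\smallskip\noindent{\rm(i) (Spectral localization).} Almost surely $B$ has pure point spectrum in $I$, and every polynomially bounded solution of \eqref{eq:BdG} with $\omega\in I$ satisfies $\sup_xe^{m|x|}|\xi_x|<\infty$.

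\smallskip\noindent{\rm(ii) (Dynamical localization).} There is $C_\eps<\infty$ such that
$$
\bE\Big[\sup_f\|f(\cD)_{xy}\|\Big]\le C_\eps\,e^{-|x-y|^\zeta}\qquad\text{for all }x,y\in\Z^d.
$$
The supremum is over all Borel functions with $|f|\le1_I$, and $f(\cD)_{xy}$ is the $2\times2$ matrix kernel.
\end{theorem}

Some comments on the statements follow.

$\bullet$ The value $r=1$ is always allowed. The numbers $p_c(r)$ decrease to zero, so every $p$ outside this sequence satisfies $p_c(r)<p<p_c(r-1)$ for exactly one $r$. For that $r$ both parts of Theorem \ref{thm:length} apply. Hence $K\eps^{r/2}$ in \eqref{eq:decay} cannot be replaced by any $o(\eps^{r/2})$, whatever the values of $m$, $\zeta$ and $L_0$.

$\bullet$ If $p<1$, then $I$ meets the spectrum for small $\eps$. Indeed, $H_-^{1/2}H_+H_-^{1/2}\ge H_-^2$ gives $\|B\|\ge\|H_-\|\ge\sup_x(-v_x)>0$. When $r\ge2$, the set $I$ also contains the scales $\eps^{1/2},\dots,\eps^{(r-1)/2}$ of the collective modes in the example.

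$\bullet$ We do not determine the spectral type below the threshold. Theorem \ref{thm:length}(ii) shows that the localization length is unbounded there, and does not assert that extended states exist. Our results concern the Bogoliubov Hamiltonian, not the full many-body Hamiltonian.

\subsection*{Sketch of the proof}
The operator $\cA$ is a nonlocal function of the independent variables $v$, but a local function of the dependent variables
$$
u_x:=\log\phi_x .
$$
We therefore work with $u$. A change of variables to the self-consistent field was used at weak coupling in \cite{MS}. Here the change is far from the identity, but its Jacobian matrix is similar to $H_+$. This lets us show that the law of $u$ has bounded variation, uniformly in $\eps$. Together with a lower bound on the gradient of $\log\omega_j^U$, it gives the following estimate, which needs no smallness of $\eps$.

\begin{theorem}[Wegner estimate]\label{thm:wegner}
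There is $C=C(d,\rho)$ such that for all $0<\eps\le1$, all finite $\Lambda\subset\Z^d$ and all $\omega,\eta>0$,
$$
\bP\big(\dist(\omega,\Sigma_\Lambda)\le\eta\omega\big)\le C|\Lambda|^2\eta^{1/5}.
$$
\end{theorem}

The window is proportional to $\omega$, so nothing is lost at low frequency. Using $B_U$, we deduce that the Green function is typically at most of order $W_xW_y$. Cutting an edge $xy$ then costs a factor $\eps W_xW_y$, which is small when $J_{xy}\ll\omega^2$. Percolation provides surfaces made of such edges. Since $u$ is exponentially mixing, a multiscale analysis in the spirit of \cite{FS,DK,GK} completes the proof.

\medskip\noindent\textbf{Organization of the paper.} Section \ref{sec:wegner} is devoted to Theorem \ref{thm:wegner}, Section \ref{sec:length} to Theorem \ref{thm:length}, and Section \ref{sec:loc} to Theorem \ref{thm:loc}. The Appendix contains two routine lemmas. Unless we say otherwise, $C,c>0$ depend only on $d,\rho$ and, from Section \ref{sec:length} on, on $r,m,\zeta$.

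\section{Wegner estimate}\label{sec:wegner}

We first record the basic facts about \eqref{eq:GP}; they are proved in the Appendix.

\begin{lemma}[The condensate]\label{lem:GP}
For every finite $\Lambda$, every $v\in\R^\Lambda$ and all positive values prescribed outside $\Lambda$, equation \eqref{eq:GP} on $\Lambda$ has a unique positive solution. Let $\phi^\Lambda$ be the solution which equals $\sqrt{2d+1}$ outside $\Lambda$. If $|v|\le1$, then $\phi^\Lambda\le\sqrt{2d+1}$. Almost surely $\phi^\Lambda$ decreases, as $\Lambda\uparrow\Z^d$, to the unique bounded positive solution $\phi$ on $\Z^d$.
\end{lemma}

Put $M=2d+2$ and
\begin{equation}\label{eq:w}
w_x=\phi_x^2-v_x=\eps\sum_{y\sim x}e^{u_y-u_x},\qquad\beta_x=w_x+2\phi_x^2,
\end{equation}
so that $H_-=w-\eps A$ and $H_+=\beta-\eps A$. From \eqref{eq:w} and Lemma \ref{lem:GP},
\begin{equation}\label{eq:basic}
v_x<\phi_x^2\le M,\quad0<w_x\le M,\quad|v_x|\le\beta_x\le3M,\quad\eps\phi_y\le M\phi_x\ \ (y\sim x).
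\end{equation}
In particular $\|\cA\|\le4M$, and for every lake $y$,
\begin{equation}\label{eq:lower}
\phi_x\ge\sqrt{v_y}\,(\eps/M)^{|x-y|_1}.
\end{equation}
The bounds \eqref{eq:basic} and \eqref{eq:lower} also hold for $\phi^\Lambda$ when $x\in\Lambda$. We fix $v_*>0$ with $\bP(v_0\ge v_*)>0$.

For finite $U$ we define
$$
\Gamma_U=H_{+,U}^{-1},\qquad\tau_U=\Tr\Gamma_U\ge\frac1{4M},\qquad(\cL h)_x=\eps\sum_{y\sim x}\frac{\phi_y}{\phi_x}(h_x-h_y).
$$
If $U\subset\Lambda$, the Schur complement formula gives $\tau_U\le\sum_{x\in U}(\Gamma_\Lambda)_{xx}\le\tau_\Lambda$. Note that $\phi^{-1}H_+\phi=\cL+2\phi^2$. By the maximum principle for this operator, the function $x\mapsto(\Gamma_U)_{xy}/\phi_x$ is nonnegative and is largest at $x=y$. Multiplying by $\phi_y$ and summing over $y$, we get
\begin{equation}\label{eq:max}
(\Gamma_U)_{xy}\ge0,\qquad\sum_{y\in U}(\Gamma_U)_{xy}\phi_y\le\tau_U\phi_x .
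\end{equation}

\begin{lemma}[Regularity of the law of $u$]\label{lem:BV}
Let $U$ and $X$ be finite, and let $\nu$ be the law of $u_X=(u_x)_{x\in X}$.

\noindent{\rm(i)} $\bP(\tau_U>t)\le C|U|^2t^{-1/2}$ for all $t>0$.

\noindent{\rm(ii)} Translating $\nu$ by $s$ in one coordinate changes it by at most $C|s|$ in total variation.

\noindent{\rm(iii)} Let $x\in X$. If a Borel set $E\subset\R^X$ meets every line parallel to the $u_x$-axis in a set of length at most $\delta$, then $\nu(E)\le C\delta$. Moreover, $\nu$ is absolutely continuous.
\end{lemma}

\begin{proof}
We first work in a finite set $\Lambda\supset U\cup X$, with $u$, $\beta$, $H_+$ and $\Gamma=\Gamma_\Lambda$ built from $\phi^\Lambda$. The map
$$
u\mapsto v,\qquad v_x=e^{2u_x}-\eps\sum_{y\sim x}e^{u_y-u_x},
$$
is a bijection of $\R^\Lambda$ by Lemma \ref{lem:GP}. Its Jacobian matrix is $\phi^{-1}H_{+,\Lambda}\phi$. Hence it is a diffeomorphism, and $\partial u_x/\partial v_x=\Gamma_{xx}$.

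Let $D$ be the $\ell^1$ distance from $x$ to the nearest $y\ne x$ with $v_y\ge v_*$. It has finite mean and does not depend on $v_x$. By \eqref{eq:basic} and \eqref{eq:lower}, $u_x$ increases by at most $CD\log(M/\eps)$ as $v_x$ runs through $[-1,1]$. Integrating first over $v_x$, we obtain
\begin{equation}\label{eq:EG}
\bE\,\Gamma_{xx}\le C\log(M/\eps).
\end{equation}

(i) Letting $\Lambda\uparrow\Z^d$, Fatou's lemma gives $\bE\tau_U\le C|U|\log(M/\eps)$ in infinite volume. For $t\ge1/\eps$ the claim follows from Markov's inequality. For $1\le t<1/\eps$ we use $H_{+,U}\ge\min_U|v_x|-2d\eps$. It shows that $\tau_U\le t$ unless $|v_x|<(|U|+2d)/t$ for some $x\in U$, and this has probability at most $C|U|^2/t$. The case $t<1$ is trivial.

(ii) Suppose first that $\rho\in C^1(\R)$. In finite volume, $u$ has the density
$$
F(u)=\det H_{+,\Lambda}\prod_{y\in\Lambda}\rho(v_y(u)).
$$
Only the $v_y$ and $\beta_y$ with $|y-x|_1\le1$ depend on $u_x$. On the support of $F$ they satisfy $|\partial v_y/\partial u_x|\le3M$ and $|\partial\beta_y/\partial u_x|\le2\beta_y$. Therefore
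$$
\int|\partial_{u_x}F|\,du\le C\|\rho'\|_{L^1}+2\sum_{y\in\Lambda,\ |y-x|_1\le1}\bE[\beta_y\Gamma_{yy}].
$$
Now $\beta_y\Gamma_{yy}=1+\eps\sum_{z\in\Lambda,\,z\sim y}\Gamma_{zy}$ and $2\Gamma_{zy}\le\Gamma_{zz}+\Gamma_{yy}$. By \eqref{eq:EG},
$$
\bE[\beta_y\Gamma_{yy}]\le1+C\eps\log(M/\eps)\le C .
$$
This proves (ii) for $F$, and hence for its marginals. A general $\rho$ is an $L^1$ limit of $C^1$ densities supported in $[-1,1]$ with uniformly bounded variation, and the constants are uniform along the sequence. Finally we let $\Lambda\uparrow\Z^d$, using that total variation is lower semicontinuous under weak convergence.

(iii) Let $F$ now be the convolution of $\nu$ with a smooth mollifier. By (ii), $\int|\partial_{u_x}F|\le C$. On each line $\sup F\le\int|\partial_{u_x}F|\,du_x$, so $\int_EF\le C\delta$. As the mollifier shrinks, $F\,du\to\nu$ in total variation, again by (ii).
\end{proof}

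Through the last expression for $w$ in \eqref{eq:w}, we regard $\cA_U$ as a real analytic function of $u\in\R^{U^+}$. It is strictly positive for every $u$, by \eqref{eq:gsr}. Thus the functions $\log\omega_j^U$ are locally Lipschitz. They need not be monotone. As in other non-monotone Wegner estimates \cite{Klo,KMM}, the substitute is a lower bound on the gradient.

\begin{lemma}[Gradient bound]\label{lem:grad}
Almost surely, for all finite $U$ and all $j$,
$$
\sum_{x\in U^+}\big|\partial_{u_x}\log\omega_j^U\big|\ge c\,\tau_U^{-2}.
$$
\end{lemma}

\begin{proof}
The eigenvalue multiplicities of a real analytic symmetric matrix are locally constant outside the zero set of a nontrivial analytic function. By Lemma \ref{lem:BV}(iii) we may therefore assume that $\omega=\omega_j^U$ and a corresponding real solution $(a,b)\neq0$ of $(\cA_U-\omega S)\xi=0$ depend smoothly on $u$. We extend $a,b$ by zero, and write $\tau=\tau_U$.

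The derivative of $w$ in a direction $h\in\R^{U^+}$ is $-\cL h$. Differentiating the equation and pairing it with $(a,b)$ gives
\begin{equation}\label{eq:FH}
2\langle a,b\rangle\,\partial_h\omega=\sum_{x\in U}\Big(4\phi_x^2h_xa_x^2-(\cL h)_x(a_x^2+b_x^2)\Big).
\end{equation}
Since $a=\omega\Gamma_Ub$, we have $0<\langle a,b\rangle\le\omega\tau\|b\|^2$. Put $Z=2\langle a,b\rangle\sum_x|\partial_{u_x}\omega|$.

The choice $h=1$ in \eqref{eq:FH} gives $4\|\phi a\|^2\le Z$. From $\omega b=H_{+,U}a$ and \eqref{eq:basic},
$$
\omega\phi_x|b_x|\le3M\phi_x|a_x|+M\sum_{y\sim x}\phi_y|a_y|,
$$
so $\|\phi b\|^2\le C\omega^{-2}Z$.

Next we take $h=\phi^{-1}\Gamma_U1_U\phi$, extended by zero. Then $\cL h=1-2\phi^2h$ on $U$, and $0\le h\le\tau$ by \eqref{eq:max}. Now \eqref{eq:FH} gives
$$
\|a\|^2+\|b\|^2\le\tau Z+6\tau\|\phi a\|^2+2\tau\|\phi b\|^2\le C\tau\omega^{-2}Z,
$$
where we used $\omega\le4M$. Hence $\langle a,b\rangle\le C\tau^2\omega^{-1}Z$, which is the claim.
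\end{proof}

Later we shall need Theorem \ref{thm:wegner} with a random domain or a random frequency. It is the special case $U=\Lambda$, $\omega$ constant, of the next lemma.

\begin{lemma}\label{lem:wegner}
Let $\Lambda$ be finite. Let $\emptyset\ne U\subset\Lambda$ be a Borel function of $u_\Lambda$ which takes at most $2d+1$ values on each line parallel to a coordinate axis. Let $\omega>0$ be a Borel function of finitely many $u_y$ with $y\notin\Lambda^+$. Then for all $\eta>0$,
$$
\bP\big(\dist(\omega,\Sigma_U)\le\eta\omega\big)\le C|\Lambda|^2\eta^{1/5}.
$$
\end{lemma}

\begin{proof}
We may assume $\eta\le1/2$. Suppose that the event occurs and that $\tau_\Lambda\le t$. By Lemma \ref{lem:grad} there are $x\in\Lambda^+$ and $j$ such that
\begin{equation}\label{eq:Ex}
|\log\omega_j^U-\log\omega|\le2\eta,\qquad|\partial_{u_x}\log\omega_j^U|\ge\alpha:=\frac{c}{t^2|\Lambda|},
\end{equation}
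where $U$ is held fixed in the derivative. Let $E_x$ be the set of $u$ for which \eqref{eq:Ex} holds with some $j$.

Fix a line parallel to the $u_x$-axis, and one of the values of $U$ on it. The frequency $\omega$ is constant on the line. Only the diagonal entries of $\cA_U$ at $x$ and its neighbors vary. By \eqref{eq:w}, for each $s\in\R$ the function
$$
\phi_x^2\det(\cA_U-e^sS)
$$
is a polynomial in $\phi_x$ of degree at most $4d+4$. It vanishes identically for at most $|U|$ values of $s$. For every other $s$, at most $4d+4$ points of the line satisfy $e^s\in\Sigma_U$.

Split the part of $E_x$ under consideration into disjoint sets $E_{x,j}$, according to the least $j$ in \eqref{eq:Ex}. The area formula for locally Lipschitz functions gives
$$
\alpha\sum_j|E_{x,j}|\le\int_{|s-\log\omega|\le2\eta}\sum_j\#\{u_x\in E_{x,j}:\log\omega_j^U=s\}\,ds\le4\eta(4d+4).
$$
We sum over the values of $U$ and apply Lemma \ref{lem:BV}(iii), obtaining $\bP(E_x)\le Ct^2|\Lambda|\eta$. With Lemma \ref{lem:BV}(i), the probability in the statement is at most $C|\Lambda|^2(t^2\eta+t^{-1/2})$. Take $t=\eta^{-2/5}$.
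\end{proof}

\section{Localization at a fixed frequency}\label{sec:length}

We start by turning a distance to the spectrum into a bound on the Green function $G_U(z)=(\cA_U-zS)^{-1}$. From $(\cA_U-zS)S\cA_U^{1/2}=\cA_U^{1/2}(B_U-z)$ we get
$$
zG_U(z)=S\cA_U^{1/2}(B_U-z)^{-1}\cA_U^{1/2}S-S,
$$
and hence
\begin{equation}\label{eq:Gnorm}
\|G_U(z)\|\le\frac1{|z|}\Big(1+\frac{4M}{\dist(z,\pm\Sigma_U)}\Big).
\end{equation}
At low frequency this bound is of order $\omega^{-2}$ at best. The next lemma shows that the singular part is carried by the condensate.

\begin{lemma}[Weighted Green function bound]\label{lem:green}
If $\omega>0$, $0<\eta\le1$ and $\dist(\omega,\Sigma_U)\ge\eta\omega$, then
$$
\|G_U(\omega)_{xy}\|\le C\tau_U^2\eta^{-1}W_xW_y\qquad\text{for all }x,y\in U.
$$
\end{lemma}

\begin{proof}
Write $G=G_U(\omega)$ and $\tau=\tau_U$. If $\omega\tau>1/2$, the claim follows from \eqref{eq:Gnorm}. Otherwise $\omega\le2M$, so $\|G\|\le C\eta^{-1}\omega^{-2}$. In this case let
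$$
G_0=(H_{+,U}\oplus H_{+,U}-\omega S)^{-1}=\sum_{n\ge0}\omega^n\Gamma_U^{n+1}S^n .
$$
This matrix is symmetric and $\|G_0\|\le2\tau$. By \eqref{eq:max}, $\sum_y\|(G_0)_{xy}\|\phi_y\le2\tau\phi_x$. With $P=0\oplus2\phi^2$ we thus have $\|1_xG_0P\|\le C\tau\phi_x$. The resolvent identity
$$
G=G_0+G_0PG_0+G_0PGPG_0
$$
gives $\|G_{xy}\|\le C\tau^2(1+\phi_x\phi_y\|G\|)$.
\end{proof}

Until the end of the proof of Theorem \ref{thm:length}(i) we assume $p<p_c(r-1)$. Subcritical site percolation on a transitive graph has exponentially decaying cluster sizes \cite{AB,AV}. So the probability that an $(r-1)$-chain joins a given site to distance $L$ is at most $Ce^{-cL}$. For $r=1$ this is trivial.

Let $\ell\ge8r$ be a multiple of $4$, and let $0<\gamma\le1$. Divide $\Z^d$ into blocks $\Box=\ell k+\{0,\dots,\ell-1\}^d$, $k\in\Z^d$. Two blocks are adjacent if $|k-k'|=1$, and $\Box^*$ is the union of $\Box$ and the adjacent blocks. We call $\Box$ \emph{good} if
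\begin{itemize}
\item[(a)] $|v_x|\ge\gamma$ for all $x\in\Box^*$;
\item[(b)] every $x\in\Box$ is within $\ell^1$ distance $\ell/2$ of a site $y$ with $v_y\ge v_*$;
\item[(c)] no $(r-1)$-chain in $\Box^*$ has diameter $\ell/4$ or more.
\end{itemize}
This event depends only on $v$ in $\Box^*$. The probability $p_0$ that a block is bad can be made arbitrarily small, by taking $\ell$ large and then $\gamma$ small. Among any $n/2$ blocks there are at least $5^{-d}n/2$ with disjoint sets $\Box^*$. We can therefore fix $\ell$ and $\gamma$, independently of $\eps$, so that for all $n\ge1$,
\begin{equation}\label{eq:peierls}
\bP\left(\begin{array}{c}\text{some self-avoiding path of $n$ blocks from a}\\ \text{given block has at least $n/2$ bad blocks}\end{array}\right)\le(2\cdot3^d)^np_0^{5^{-d}n/2}\le e^{-n}.
\end{equation}
We call an edge $xy$ \emph{strong} if $J_{xy}>M(2d/\gamma)^{2r}\eps^r$.

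\begin{lemma}[Strong edges do not percolate]\label{lem:strong}
The probability that a path of strong edges joins a given site to distance $L$ is at most $Ce^{-cL}$.
\end{lemma}

\begin{proof}
If $v_y\le-\gamma$, then $\gamma\phi_y\le\eps(A\phi)_y$. By iteration,
\begin{equation}\label{eq:upper}
\phi_x\le\sqrt M\,(2d\eps/\gamma)^D\quad\text{if $v_y\le-\gamma$ whenever $|y-x|_1<D$}.
\end{equation}
Suppose that a path of strong edges of diameter at least $\ell$ visits a good block $\Box$. Follow it from a site of $\Box$ until it first reaches distance $\ell/2$ from that site. For $x$ on this piece, $\Lambda_r(x)\subset\Box^*$. Let $D_x$ be the minimum of $r$ and the $\ell^1$ distance from $x$ to the lakes. By (a) and \eqref{eq:upper}, each edge of the piece satisfies
$$
J_{xy}\le M(2d/\gamma)^{2r}\eps^{1+D_x+D_y}.
$$
The edge is strong, so $1+D_x+D_y\le r-1$. Choosing a nearest lake for each site of the piece, we obtain an $(r-1)$-chain in $\Box^*$ of diameter at least $\ell/2-2r\ge\ell/4$. This contradicts (c). Thus the path visits only bad blocks, and \eqref{eq:peierls} applies.
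\end{proof}

\begin{lemma}[Mixing]\label{lem:mix}
There is $\eps_1>0$ such that the following holds for $\eps\le\eps_1$. If $X,Y$ are finite, $\dist(X,Y)>2R$, and the events $E$ and $E'$ depend only on $u_X$ and $u_Y$ respectively, then
$$
|\bP(E\cap E')-\bP(E)\bP(E')|\le C(|X|+|Y|)e^{-cR}.
$$
\end{lemma}

\begin{proof}
Let $u_x^R=\log\phi_x^{\Lambda_R(x)}$, which depends only on $v$ in $\Lambda_R(x)$. We first show that
\begin{equation}\label{eq:local}
\bE\min(1,|u_x-u_x^R|)\le Ce^{-cR}.
\end{equation}
Put $\chi=\phi^{\Lambda_R(x)}/\phi-1\ge0$, and let $\chi(Z)$ denote its maximum on a set $Z$. Subtracting the two equations \eqref{eq:GP} gives
\begin{equation}\label{eq:chi}
\beta_y\phi_y\chi_y\le\eps\sum_{z\sim y}\phi_z\chi_z\le w_y\phi_y\max_{z\sim y}\chi_z,\qquad y\in\Lambda_R(x).
\end{equation}
Let $\Box^*\subset\Lambda_R(x)$ and $\chi(\Box)>0$. Since $\beta>w$, we have $\chi(\Box^*)>\chi(\Box)$. If $\Box$ is good, we iterate the first inequality in \eqref{eq:chi} $\ell$ times, using $\beta\ge\gamma$ and $\phi\chi\le\sqrt M\min(1,\chi)$. We then divide by the lower bound on $\phi$ given by (b) and \eqref{eq:lower}. For small $\eps$ the result is
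$$
\chi(\Box)\le C\eps^{\ell/2}\min(1,\chi(\Box^*))\le\tfrac12\min(1,\chi(\Box^*)).
$$
If $\chi_x>0$, start at the block containing $x$ and always move to an adjacent block on which the maximum of $\chi$ is largest. The first $n=\lfloor R/\ell\rfloor-1$ blocks satisfy $\Box^*\subset\Lambda_R(x)$. They are distinct, because the maxima increase strictly. By \eqref{eq:peierls}, $\chi_x\le2^{-n/2}$ with probability at least $1-e^{-n}$. Since $0\le u_x^R-u_x\le\chi_x$, this proves \eqref{eq:local}.

Let $N=|X|+|Y|$. Let $\nu$ be the law of $(u_X,u_Y)$, and $\nu'$ the product of the laws of $u_X$ and $u_Y$. Let $\nu''$ be the law of $(u_X^R,u_Y^R)$, which is also a product. For $0<h\le1$, let $\pi$ be the uniform distribution on $[0,h]^N$. By Lemma \ref{lem:BV}(ii), $\nu$ and $\nu'$ are within $CNh$ of $\nu*\pi$ and $\nu'*\pi$ respectively, in total variation. Translating $\pi$ by a vector $s$ changes it by at most $2h^{-1}\sum_i\min(1,|s_i|)$. So by \eqref{eq:local}, both $\nu*\pi$ and $\nu'*\pi$ are within $CNh^{-1}e^{-cR}$ of $\nu''*\pi$; for $\nu'$ we use two independent copies of $v$. Take $h=e^{-cR/2}$.
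\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}]
(i) \emph{Decay.} Let $\eps\le\eps_1$, $K\ge1$ and $\omega\ge K\eps^{r/2}$. The constants in Steps 1 and 2 do not depend on $\eps$, $K$ or $\omega$.

\medskip\noindent\textbf{Step 1.} For integers $s\ge0$ and $L\ge1$, let $T_{s,L}$ be the smallest number such that
$$
\|\xi\|_{\Lambda_s}\le T_{s,L}\|\xi\|_{\Lambda_{s+L}\setminus\Lambda_s}\quad\text{for all solutions $\xi$ on $\Lambda:=\Lambda_{s+L-1}$},
$$
with $T_{s,L}=\infty$ if there is none. We claim that for all $t>0$,
\begin{equation}\label{eq:T}
\bP\big(T_{s,L}>(\eps+K^{-1})t\big)\le C(s+L)^{3d}\big(e^{-cL}+t^{-1/10}\big).
\end{equation}

Let $U$ consist of $\Lambda_s$ and of all sites joined to it by strong edges inside $\Lambda$. When one variable $u_x$ increases, each of the $2d$ edges at $x$ changes its status at most once. So $U$ is admissible in Lemma \ref{lem:wegner}. By Lemma \ref{lem:strong}, outside an event of probability $C|\Lambda|e^{-cL}$, no path of strong edges from $\Lambda_s$ leaves $\Lambda$. Then no edge $yz$ with $y\in U$, $z\notin U$ is strong. By \eqref{eq:basic}, $\eps\phi_y$ and $\eps\phi_z$ are at most $\sqrt{MJ_{yz}}$, so these edges satisfy
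$$
\eps W_yW_z\le\eps+\frac{2\sqrt{MJ_{yz}}}{\omega}+\frac{J_{yz}}{\omega^2}\le C(\eps+K^{-1}).
$$

Let $t_1\ge1$. By Lemmas \ref{lem:BV}(i) and \ref{lem:wegner}, we have $\tau_\Lambda\le t_1^{1/4}$ and $\dist(\omega,\Sigma_U)\ge t_1^{-1/2}\omega$ outside an event of probability $C|\Lambda|^2t_1^{-1/10}$. Every solution on $\Lambda$ then satisfies
$$
\xi_x=\eps\sum_{y\in U,\ z\notin U,\ y\sim z}G_U(\omega)_{xy}\,\xi_z,\qquad x\in U,
$$
and the sites $z$ lie in $\Lambda_{s+L}\setminus\Lambda_s$. Lemma \ref{lem:green} gives $T_{s,L}\le C_1|\Lambda|t_1(\eps+K^{-1})$ for a constant $C_1$. Taking $t_1=t/(C_1|\Lambda|)$ proves \eqref{eq:T}; if this value is less than $1$, then \eqref{eq:T} is trivial.

\medskip\noindent\textbf{Step 2.} Put $\theta=(1+\zeta)/2$, $\sigma=(1-\theta)(1-\zeta)$ and $m_L=m(1+L^{-\sigma})$. Consider the statement
\begin{equation}\label{eq:ind}
\bP\big(Q_L(0,\omega)>e^{-m_LL}\big)\le e^{-L^\zeta}.
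\end{equation}
We show that for all large $R$, statement \eqref{eq:ind} at the scale $L=\lceil R^\theta\rceil$ implies \eqref{eq:ind} at the scale $R$.

Let $N=\lfloor R/L\rfloor$, $n=\lceil4(R/L)^\zeta\rceil$ and $q=e^{-m_LL}\le1/2$. For $1\le j<N$, call the shell $Z_j=\Lambda_{jL}\setminus\Lambda_{(j-1)L}$ \emph{singular} if it contains a site $y$ with $Q_L(y,\omega)>q$. Suppose that
\begin{equation}\label{eq:event}
T_{jL,L}\le\tfrac12e^{mL}\ \text{ for }0\le j<N,\quad\text{and fewer than $5n$ shells are singular}.
\end{equation}
Let $\xi$ be a solution on $\Lambda_{R-1}$, and put $F_j=\|\xi\|_{\Lambda_{jL}}$. If $2\le j<N$ and neither $Z_{j-1}$ nor $Z_j$ is singular, then
$$
\|\xi\|_{Z_{j-1}}\le qF_j\le\tfrac12F_j,\qquad F_{j-2}\le T_{(j-2)L,L}\,qF_j\le\tfrac12F_j .
$$
So the maximum $F_j$ is attained on $Z_j$, and $F_j\le qF_{j+1}$. This applies to at least $N-2-10n$ indices, and $F_j\le F_{j+1}$ for the others. Since $L(N-2-10n)\ge R(1-CR^{-\sigma})$ and $L/R\to0$, we obtain for large $R$
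$$
Q_R(0,\omega)\le\exp\big(-m_LR(1-CR^{-\sigma})\big)\le e^{-m_RR}.
$$

It remains to estimate the probability that \eqref{eq:event} fails. By \eqref{eq:T}, the first condition fails with probability at most $CR^{3d+1}e^{-cL}$. If the second fails, there are $n$ singular shells whose indices differ pairwise by at least $5$. A given shell is singular with probability at most $(3R)^de^{-L^\zeta}$. The variable $Q_L(y,\omega)$ depends only on $u$ in $\Lambda_L(y)$, so the $n$ events depend on sets at mutual distances greater than $2L$. Repeated use of Lemma \ref{lem:mix} bounds the probability by
$$
N^n\Big(\big((3R)^de^{-L^\zeta}\big)^n+CnR^de^{-cL}\Big)\le e^{-2R^\zeta}+e^{-cL/2}
$$
for large $R$. Here we used $nL^\zeta\ge4R^\zeta$ and $n\log N=o(L)$. Since $\theta>\zeta$, the total is at most $e^{-R^\zeta}$.

\medskip\noindent\textbf{Step 3.} Fix $L_0$ so large that Step 2 applies, with $L<R$, to all $R\ge L_0^2$. We also require that for $s=0$, $t=e^L$ and $L\ge L_0$, the right side of \eqref{eq:T} is at most $e^{-L^\zeta}$. Then choose $\eps_0\le\eps_1$ and $K$ with
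$$
\eps_0+K^{-1}\le e^{-(2m+1)L_0^2}.
$$
Since $Q_L(0,\omega)\le T_{0,L}$ and $m_L\le2m$, the bound \eqref{eq:T} gives \eqref{eq:ind} for $L_0\le L\le L_0^2$. As $\theta>1/2$, Step 2 extends \eqref{eq:ind} to all $L\ge L_0$ by induction. This proves \eqref{eq:decay}.

\medskip\noindent(ii) \emph{Optimality.} We construct a solution which is close to the Goldstone mode on the percolating cluster. Let $U=\Lambda_{L-1}$ and $\omega=\kappa\eps^{r/2}$, with $\kappa\le1$. Fix a realization in which all $v_x$ are nonzero and the origin lies on an unbounded $r$-chain. In this part, implicit constants may depend on $v$ and $L$, but not on $\kappa$ or on small $\eps$. The symbol $o(1)$ refers to $\eps\to0$ at fixed $\kappa$.

Let $D_x$ now be the $\ell^1$ distance from $x$ to the lakes. The bound \eqref{eq:upper} is valid for any $\gamma>0$. Together with \eqref{eq:lower}, it shows that on $\Lambda_L$,
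$$
\phi_x\asymp\eps^{D_x},\qquad J_{xy}\asymp\eps^{1+D_x+D_y}.
$$
Call an edge open if $1+D_x+D_y\le r$, and let $\cC$ be the open cluster of the origin. A shortest path between two lakes at distance at most $r$ is open, so $\cC$ is infinite. The edges in $\Lambda_L$ with exactly one endpoint in $\cC$ have $J_{xy}=O(\eps^{r+1})$.

Let $h$ vanish outside $\cC\cap U$ and solve
$$
\sum_{y\in\cC,\ y\sim x}J_{xy}(h_x-h_y)=\frac{\omega^2\phi_x^2}{\beta_x},\qquad x\in\cC\cap U .
$$
Every site of $\cC\cap U$ is joined to $\cC\setminus U$ by open edges. Hence the matrix of this system is bounded below by a constant times $\eps^r$. Since $\beta_x\ge|v_x|$, we get $h=O(\kappa^2)$. Define
$$
b=\omega^{-1}\phi\,(1_\cC+h),\qquad a=\omega\Gamma_U1_Ub,
$$
with $a=0$ outside $U$. We have $\Gamma_U=\beta^{-1}+o(1)$. Thus $\tau_U=O(1)$ and
\begin{equation}\label{eq:a}
a=\phi1_\cC/\beta+O(\kappa^2)+o(1)\quad\text{on }U.
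\end{equation}
Note that $\phi_x/W_x\le\omega$, and that $\phi_0/(\omega W_0)\to1$ because the origin is a lake. It follows that both $\|(a,b)\|_{\{0\}}$ and $\|(a,b)\|_{\Lambda_L}$ equal $1+O(\kappa^2)+o(1)$.

On $U$ we have $(\cA-\omega S)(a,b)=(0,e)$, where
$$
e_x=\frac1{\omega\phi_x}\sum_{y\sim x}J_{xy}\big((1_\cC+h)_x-(1_\cC+h)_y\big)-\omega a_x .
$$
The edges with both endpoints in $\cC$ contribute $\omega\phi_x1_\cC(x)/\beta_x$, which cancels the leading term of $\omega a_x$ in \eqref{eq:a}. For an edge with exactly one endpoint in $\cC$,
$$
\frac{W_xJ_{xy}}{\omega\phi_x}\le\frac{\sqrt{MJ_{xy}}}{\omega}+\frac{J_{xy}}{\omega^2}=o(1).
$$
Since $\omega W_x\le1+\sqrt M$, we conclude that $\sum_{x\in U}W_x|e_x|=O(\kappa^2)+o(1)$.

Now let $0<\eta\le1$. If $\dist(\omega,\Sigma_U)\ge\eta\omega$, then $\xi=(a,b)-G_U(\omega)(0,e)$ is a solution on $U$, and Lemma \ref{lem:green} gives
$$
Q_L(0,\omega)\ge1-\eta^{-1}\big(O(\kappa^2)+o(1)\big).
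$$
By Theorem \ref{thm:wegner}, the condition fails with probability at most $C|U|^2\eta^{1/5}$, uniformly in $\kappa$ and $\eps$. By Fatou's lemma, the double lower limit in the statement is at least $\vartheta-C|U|^2\eta^{1/5}$. Let $\eta\to0$.
\end{proof}

\section{Spectral and dynamical localization}\label{sec:loc}

We need a version of the generalized eigenfunction expansion; its proof is deferred to the Appendix.

\begin{lemma}\label{lem:schnol}
Let $I\subset\R\setminus\{0\}$ be a Borel set. If every polynomially bounded solution of \eqref{eq:BdG} with $\omega\in I$ is square summable, then $B$ has pure point spectrum in $I$.
\end{lemma}

To pass from one frequency to all frequencies at once, we adapt an argument of Elgart, Tautenhahn and Veseli\'c \cite{ETV}. The exponential rate is kept by means of the Remez inequality \cite[Theorem 5.1.1]{BE}, in the following form: a real polynomial of degree at most $L$ which is bounded in modulus by $1$ on half of an interval, in measure, is bounded by $6^L$ on the whole interval. The last two steps follow \cite{DK} and \cite{GK}.

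\begin{proof}[Proof of Theorem \ref{thm:loc}]
Choose $\zeta<\zeta'<1$. Let $K'$ and $\eps_0$ be given by Theorem \ref{thm:length}(i) for the parameters $4m+3$ and $\zeta'$. Put
$$
K=2K',\qquad\omega_*=K'\eps^{r/2},\qquad\lambda=e^{4m+3}.
$$
Every solution on $\Z^d$ satisfies $|\omega||\xi_x|\le4M\max_{|y-x|\le1}|\xi_y|$. So there is no nonzero polynomially bounded solution with $|\omega|>4M$, and $B$ has no spectrum there. We may thus take $I=\{2\omega_*\le|\omega|\le4M\}$. From now on $\eps\le\eps_0$ is fixed, and constants $C_\eps$ may depend on it.

\medskip\noindent\textbf{Step 1.} Let $L=\lfloor|x-y|/3\rfloor$ be large, depending on $\eps$. We find an event $\Omega_{xy}$ with $\bP(\Omega_{xy}^c)\le C_\eps e^{-|x-y|^\zeta}$ on which the following holds. For every $\omega\in I$ there is $x'\in\{x,y\}$ such that all solutions on $\Z^d$ satisfy
\begin{equation}\label{eq:either}
|\xi_{x'}|\le e^{-4mL}\,\|1_{\Lambda_L(x')}\xi\|_{\ell^2}.
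\end{equation}
By symmetry we consider only $\omega>0$. Put $h=\exp(-L^{\zeta'}/2)$, and assume $2\lambda h\le\min(\omega_*,1)$. Define
$$
\cE_x=\{\omega\in[\omega_*,5M]:Q_L(x,\omega)>\lambda^{-L}\}.
$$
By \eqref{eq:decay}, Fubini's theorem and Markov's inequality, $\bP(|\cE_x|>h)\le5Mh$.

With $U_x=\Lambda_{L-1}(x)$, let $\Pi(z)=\eps1_xG_{U_x}(z)1_{U_x}A1_{U_x^c}$. This operator maps the boundary values of a solution on $U_x$ to its value at $x$. All boundary values occur when $z\notin\pm\Sigma_{U_x}$. For such $z\ge\omega_*$, the definition of $Q_L$ therefore gives
\begin{equation}\label{eq:Pi}
\|\Pi(z)\|\le C_\eps Q_L(x,z)\big(1+\|G_{U_x}(z)\|\big).
\end{equation}

Suppose that $|\cE_x|\le h$, $\omega\in I$ and $\dist(\omega,\Sigma_{U_x})\ge2\lambda h$. By \eqref{eq:Gnorm}, $G_{U_x}$ and $\Pi$ are analytic and bounded by $C_\eps/h$ on the disc $|z-\omega|\le\lambda h$. On $[\omega-h,\omega+h]$, the Taylor polynomial of $\Pi$ of degree $L$ at $\omega$ thus differs from $\Pi$ by at most $C_\eps h^{-1}\lambda^{-L}$. By \eqref{eq:Pi}, this polynomial is bounded by $C_\eps h^{-1}\lambda^{-L}$ on at least half of the interval. Its coefficients are real matrices, and the Remez inequality yields
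$$
\|\Pi(\omega)\|\le C_\eps h^{-1}(6/\lambda)^L\le e^{-4mL}
$$
for large $L$. This is \eqref{eq:either} with $x'=x$. The same argument applies to $y$.

Finally, suppose that some positive $\omega\in I$ is within $2\lambda h$ of both $\Sigma_{U_x}$ and $\Sigma_{U_y}$. Then for some $j$,
$$
\dist\big(\omega_j^{U_y},\Sigma_{U_x}\big)\le4\lambda h\,\omega_*^{-1}\,\omega_j^{U_y}.
$$
The sets $U_x^+$ and $U_y^+$ are disjoint. By Lemma \ref{lem:wegner}, this event has probability at most $C_\eps L^{3d}h^{1/5}$. We let $\Omega_{xy}$ be the event that it does not occur and that $|\cE_x|,|\cE_y|\le h$.

\medskip\noindent\textbf{Step 2.} By the Borel--Cantelli lemma, almost surely, for each $x$ the event $\Omega_{xy}$ occurs for all but finitely many $y$. Let $\xi\ne0$ be a polynomially bounded solution with $\omega\in I$, and choose $x$ with $\xi_x\ne0$. For large $|y|$, \eqref{eq:either} cannot hold with $x'=x$. So it holds with $x'=y$, which gives $|\xi_y|\le e^{-m|y|}$ for large $|y|$. Together with Lemma \ref{lem:schnol}, this proves (i).

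\medskip\noindent\textbf{Step 3.} Let $\{\psi_j\}$ be an orthonormal eigenbasis of $B$ in the range of $1_I(B)$, with eigenvalues $\omega_j$. The vectors $\xi^j=S\cA^{1/2}\psi_j$ solve \eqref{eq:BdG}. By Bessel's inequality, $\sum_j|\xi_z^j|^2\le\beta_z+w_z\le4M$ at every site $z$. By \eqref{eq:calculus},
$$
\sup_{|f|\le1_I}\|f(\cD)_{xy}\|\le\omega_*^{-1}\sum_j|\xi_x^j||\xi_y^j| .
$$
The sum is always at most $4M$. On $\Omega_{xy}$ we apply \eqref{eq:either} to each $\xi^j$, and the Cauchy--Schwarz inequality bounds the sum by $8M|\Lambda_L|^{1/2}e^{-4mL}$. Taking the expectation proves (ii).
\end{proof}

\section{Appendix}

Here we supply the two proofs that were postponed.

\begin{proof}[Proof of Lemma \ref{lem:GP}]
Minimize the Gross--Pitaevskii energy on $\Lambda$ over nonnegative functions with the prescribed boundary values. A minimizer exists by coercivity. If it vanished at a site of $\Lambda$, minimality would force it to vanish at all neighbors, and eventually on the boundary. So it is positive and solves \eqref{eq:GP}.

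Write $\mathcal V(f)=f^2-\eps Af/f$ for $f>0$. If $\mathcal V(f)\le\mathcal V(f')$ on $\Lambda$ and $f\le f'$ outside $\Lambda$, then $f\le f'$. Indeed, at a point where $f/f'$ has a maximum greater than $1$, we would have $Af/f\le Af'/f'$, and hence $\mathcal V(f)>\mathcal V(f')$. This comparison principle gives uniqueness and monotonicity in the boundary values.

Let $|v|\le1$. The constant $\sqrt{2d+1}$ has $\mathcal V\ge1$. So $\phi^\Lambda\le\sqrt{2d+1}$, and $\phi^\Lambda$ decreases with $\Lambda$ to a solution $\phi\ge0$. Let $\varphi^\Lambda$ be the limit of the solutions on $\Lambda$ as constant boundary values decrease to zero. By comparison, $\varphi^\Lambda$ increases with $\Lambda$ to a solution $\varphi\le\phi$. Both limits are translation covariant functions of $v$, and $\varphi^2\ge v$. Almost surely there is a lake, so $\varphi\ne0$, and then $\varphi>0$ by \eqref{eq:GP}.

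Any bounded positive solution $f$ satisfies $\sup f^3\le(2d+1)\sup f$. By comparison it lies between $\varphi$ and $\phi$. Finally, stationarity and \eqref{eq:GP} give
$$
\bE\big[\phi_0\varphi_0(\phi_0^2-\varphi_0^2)\big]=\eps\,\bE\big[\varphi_0(A\phi)_0-\phi_0(A\varphi)_0\big]=0 .
$$
Hence $\varphi=\phi$ almost surely.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:schnol}]
Let $\Theta=S\cA^{1/2}$, so that $\cD\Theta=\Theta B$. Define matrix valued measures $\nu_{xy}$ and a finite measure $\nu$ by
$$
\nu_{xy}(\Delta)=\big(\Theta1_\Delta(B)\Theta^*\big)_{xy},\qquad\nu=\sum_x(1+|x|)^{-d-1}\Tr\nu_{xx}.
$$
If $\nu(\Delta)=0$, then $\Theta1_\Delta(B)=0$, and hence $B1_\Delta(B)=0$. So it suffices to show that $\nu$ is atomic on $I$.

For $\nu$-almost every $\omega$, the densities $P_{xy}(\omega)=d\nu_{xy}/d\nu$ form a positive semidefinite kernel with $\sum_x(1+|x|)^{-d-1}\Tr P_{xx}(\omega)=1$. This kernel is therefore nonzero and polynomially bounded. Since $\cD$ has finite range and $\cD\Theta=\Theta B$, its columns solve \eqref{eq:BdG} for $\nu$-almost every $\omega$. By the assumption, for $\nu$-almost every $\omega\in I$ there is a nonzero square summable solution $\xi$. Then $\cA^{1/2}\xi\ne0$ and $B\cA^{1/2}\xi=\omega\cA^{1/2}\xi$. A self-adjoint operator on a separable space has only countably many eigenvalues, so $\nu$ is atomic on $I$.
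\end{proof}

\end{document}
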